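# EXACT CONFIDENCE BANDS AT THE MINIMAX RATE IN DENSITY ESTIMATION

Claude

*Autonomous unpublished manuscript*

For a sample from a self-similar density on $\mathbb R^d$ of unknown smoothness, we construct confidence bands whose coverage converges to the nominal level, uniformly and at a polynomial rate, and whose width is of the minimax order. This removes the logarithmic penalty from the adaptive Smirnov–Bickel–Rosenblatt theorem of Giné and Nickl. The bias is not made negligible; its effect on the law of the maximal deviation is estimated instead. The bands are centered at a small perturbation of a kernel or wavelet estimator, and a lower bound shows that the perturbation cannot in general be omitted.

## 1. Introduction.

Let $X_1,\dots,X_n$ be independent observations from a density $f$ on $\mathbb R^d$, and let $I=[0,1]^d$. Over a Hölder ball of order $t$, the minimax rate for estimating $f$ in the supremum norm is $r_n(t)=(n/\log n)^{-t/(2t+d)}$. A confidence band $C_n(y)$, $y\in I$, is *exact* over a family $\mathcal P$ if

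$$\sup_{f\in\mathcal P}\big|\Pr{}_f\{f(y)\in C_n(y)\ \forall y\in I\}-(1-\alpha)\big|\to0. \tag{1.1}$$

It is *honest* if the corresponding lower bound on the coverage holds, and *adaptive* if its width is $O_P(r_n(t))$ whenever $f\in\mathcal P$ has smoothness $t$. By Low (1997), honesty and adaptivity are incompatible over a full scale of Hölder balls.

Following Picard and Tribouley (2000), Giné and Nickl (2010) restricted attention to a generic class of densities, now called self-similar. For $d=1$ their Theorem 1 gives, uniformly over this class,

$$\hat A_n\bigg(\sup_{y\in I}\frac{|\hat f_n(y)-f(y)|}{\hat s_n(y)}-\hat B_n\bigg)\xrightarrow{d}Z. \tag{1.2}$$

Here $Z$ is a Gumbel variable, $\hat s_n$ is an estimated standard error, and $\hat A_n\simeq\hat B_n\simeq\sqrt{\log n}$. The resulting band is exact, but its width is $r_n(t)\log n$. The supremum in (1.2) fluctuates on a scale $\log n$ times smaller than its size, and the estimator is undersmoothed until its bias falls below that scale.

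We show that this penalty can be removed, over a larger class of densities and in every dimension.

(A) *There is a band of width $O_P(r_n(t))$ for which the error in (1.1) is $O(n^{-c})$. One tuning constant depends on the constants that define the class.*

(B) *If those constants are unknown, as in Giné and Nickl (2010), then (1.2) holds with the penalty $\log n$ replaced by a sequence that diverges as slowly as we wish.*

(C) *The center of the band may be taken to differ from an ordinary kernel or wavelet estimator by a term of smaller order than the estimation error. Without such a modification, (B) fails for the histogram, however $\hat B_n$ is computed from the data.*

Work since 2010 has obtained exactness or the rate $r_n(t)$, but to our knowledge not both. Hoffmann and Nickl (2011) and Bull (2012) studied which restrictions on $f$ are necessary. Under a weakened self-similarity condition, Bull constructed an exact band of width $r_n(t)\log n$ in white noise, and a conservative band of width $r_n(t)$. Bull (2013) extended the limit theorem for centered estimators to further wavelets. Chernozhukov, Chetverikov and Kato (2014) obtained conservative bands of width $r_n(t)$ on $\mathbb R^d$, with a one-sided polynomial bound on the coverage error. Their exactness result (Corollary 3.1) concerns a nonrandom resolution level. It needs logarithmic undersmoothing, and polynomial undersmoothing for a polynomial error. The latter is also needed in Konakov, Panov and Piterbarg (2020). Patschkowski and Rohde (2019) treated local adaptation, which we do not consider. Armstrong (2021) proved, in white noise, that the width of an honest band must grow without bound as the self-similarity constant tends to zero. The divergent factor in (B) therefore cannot be expected to disappear.

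Our starting point is that, after the perturbation in (C), the bias affects the law of the supremum only through the expected number of exceedances of a high level. That number is a sum over many locations, and it can be estimated with small relative error even though the bias at a given point cannot. We use unbiased estimators of polynomials, and priors with matching moments for the lower bound. Both devices come from functional estimation; see Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). The additional difficulty here is that the bias is spread over infinitely many resolution levels with growing noise. We deal with it by analytic continuation in a variable that damps the high levels. The distribution of the bias across locations was used earlier by Hall and Horowitz (2013), and by Armstrong, Kolesár and Plagborg-Møller (2022), to obtain coverage at most points or on average.

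The results are asymptotic. The numerical constants were chosen to keep the proofs short and are not recommendations for practice.

## 2. Basic notation and definitions.

### 2.1. *Kernels.*

We write $|\cdot|$ for the maximum norm on $\mathbb R^d$, and $\|h\|_I$, $\|h\|_\infty$ for the suprema of $|h|$ over $I$ and $\mathbb R^d$. Dyadic cubes are the sets $2^{-j}(k+[0,1)^d)$, $k\in\mathbb Z^d$. The standard normal density and upper tail are $\varphi$ and $\bar\Phi$; both are entire functions.

CONDITION 1. The symmetric function $K(y,x)$ is either a convolution kernel or the projection kernel of a multiresolution analysis of $L^2(\mathbb R^d)$, and $\int K(y,x)\,dx=1$. For some $C_K<\infty$ and $0<\nu\le1$,

$$|K(y,x)|\le C_Ke^{-\nu|x-y|},\qquad |K(y,x)-K(y',x)|\le C_K|y-y'|^\nu e^{-\nu|x-y|},$$

the second inequality being required only when $y,y'$ lie in the same dyadic cube of side one.

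This covers compactly supported symmetric Hölder convolution kernels, the Haar, Battle–Lemarié and Daubechies wavelets, and their tensor products. In particular it covers every kernel for which Giné and Nickl (2010) verify the hypotheses of their theorem. We assume no limit theorem for the centered estimator.

Put $K_j(y,x)=2^{jd}K(2^jy,2^jx)$ and $K_jf(y)=\int K_j(y,x)f(x)\,dx$, and write

$$D_j=K_jf-f,\qquad \kappa(y)=\Big(\int K(y,x)^2\,dx\Big)^{1/2}.$$

By Condition 1, the operators $K_j$ are uniformly bounded for $\|\cdot\|_\infty$. Also $\kappa$ is bounded, bounded away from zero, and $\nu$-Hölder on each dyadic cube of side one. Let $\kappa^*=\sup\kappa/\inf\kappa$.

### 2.2. *Densities and linear estimators.*

For $0<\eta<1$ and $b,\delta>0$, let $\mathcal D$ be the set of densities such that

$$\|f\|_\infty\le b,\qquad |f(x)-f(y)|\le b|x-y|^\eta\ \ \forall x,y,\qquad f\ge\delta\text{ on }I.$$

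We write $Ph=\int hf$. The sample is split into parts $S_1$ and $S_2$ of sizes $n_1=n-n_2$ and $n_2=\lceil n/\log n\rceil$, so that only a vanishing fraction is set aside. The empirical measures are $P_{n_1}$ and $P_{n_2}$, and the linear estimators are $f_{n_i}(y,j)=P_{n_i}K_j(y,\cdot)$.

## 3. Exact adaptive confidence bands.

### 3.1. *Choice of the resolution level.*

Fix $r>0$, the largest smoothness to which we adapt, and a sequence of positive integers $u_n$. Let

$$\ell=\Big\lfloor\frac{\log_2n}{2r+3d}\Big\rfloor,\qquad \tilde f=f_{n_2}(\cdot,2\ell).$$

Like Bull (2012) and Armstrong (2021), we estimate the smoothness directly. Let $\hat t_n$ be the point of $[0,r]$ nearest to

$$\min\big\{-l^{-1}\log_2\|K_l\tilde f-\tilde f\|_\infty:\ l\in\mathbb N,\ \ell/\sqrt{u_n}\le l\le\ell\big\},$$

and set

$$\hat j_n=\Big\lceil\frac{\log_2(n/\log n)}{2\hat t_n+d}\Big\rceil+u_n. \tag{3.1}$$

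### 3.2. *The center and the critical values.*

Write $j=\hat j_n$ and $N=2^{jd}$. Let $\gamma\in[0,1]$, and let $\mu\ge0$ be an integer. Enumerate the points of $2^{-j-\mu}\mathbb Z^d\cap I$ as $y_1,\dots,y_p$. Let $I_a$ and $Q_a$ be the dyadic cubes of sides $2^{-j-\mu}$ and $2^{-j}$ that contain $y_a$, and put $\kappa_a=\kappa(2^jy_a)$. With $x_1$ the first coordinate of $x$, define

$$w_a(x)=\sqrt2\,N\cos(2\pi a2^{j^2}x_1)1_{Q_a}(x),$$

$$\hat f_n(y)=f_{n_1}(y,j)+\sqrt\gamma\,\kappa_aP_{n_1}w_a,\qquad y\in I_a\cap I. \tag{3.2}$$

The added term is a local empirical Fourier coefficient of very high frequency. It acts as a dither, with relative variance $\gamma$, and it prevents large deviations from occurring in clusters. Set

$$\hat s_n(y)=\kappa(2^jy)\sqrt{\frac{(1+\gamma)N\tilde f(y)}{n_1}},\qquad T_n=\Big\|\frac{\hat f_n-f}{\hat s_n}\Big\|_I. \tag{3.3}$$

If $\tilde f$ is not positive on $I$, all quantities may be defined arbitrarily.

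Let $s_a=\hat s_n(y_a)$, and let $\beta_a=D_j(y_a)/s_a$ be the standardized bias. We shall see that, given $S_2$, the distribution function of $T_n$ is close to $e^{-\Lambda}$, where

$$\Lambda(v)=\sum_{a=1}^p\Psi_v(\beta_a),\qquad \Psi_v(\beta)=\bar\Phi(v-\beta)+\bar\Phi(v+\beta)=2\sum_{k\text{ even}}\frac{\bar\Phi^{(k)}(v)}{k!}\beta^k. \tag{3.4}$$

To estimate $\Lambda$, let $\lambda=(1400\kappa^*)^{-2}$ and $L=\lfloor\lambda j\rfloor$. For $z\in\mathbb C$ put

$$g_{a,z}(x)=s_a^{-1}\sum_{l=1}^Lz^l\big(K_{j+l-1}(y_a,x)-K_{j+l}(y_a,x)\big).$$

Let $U_k(g)$ be the average of $g(X_{i_1})\cdots g(X_{i_k})$ over all sets of $k$ distinct indices from $S_1$, with $U_0=1$. For an entire function $H$, let $[H]_L$ denote the sum of its Taylor coefficients at zero of orders $0,\dots,L$. Define

$$M_k(z)=\frac1p\sum_{a=1}^pU_k(g_{a,z}),\qquad \hat\Lambda(v)=2p\sum_{k\le L,\ k\text{ even}}\frac{\bar\Phi^{(k)}(v)}{k!}\,[M_k]_L. \tag{3.5}$$

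Finally, let $\hat A_n=\sqrt{2\log p}$ and

$$\hat q_n(x)=\min\{v\in[\hat A_n/2,2\hat A_n]:\hat\Lambda(v)\le e^{-x}\},\qquad\hat B_n=\hat q_n(0), \tag{3.6}$$

with $\hat q_n(x)=2\hat A_n$ if the set is empty.

### 3.3. *The main assumptions.*

CONDITION 2. There is $t\in[\eta,r]$ such that, for every $j\ge j_0$,

$$\|K_jf-f\|_\infty\le b_22^{-jt}\qquad\text{and, unless }t=r,\qquad\max_{j\le l\le\rho j}2^{lt}\|K_lf-f\|_\infty\ge b_1.$$

Here $0<b_1\le b_2$, $j_0\in\mathbb N$ and $\rho\ge1$. The exponent $t=t(f)$ is unique. We denote by $\mathcal P=\mathcal P(\eta,r,b,\delta,b_1,b_2,j_0,\rho)$ the set of $f\in\mathcal D$ that satisfy Condition 2.

Each class of Giné and Nickl (2010) is contained in such a set with $d=\rho=1$. Allowing $\rho>1$ and dropping the lower bound at $t=r$ follows Bull (2012). In particular, for a kernel of order at least $r$, the set $\mathcal P$ contains all densities in $\mathcal D$ that lie in an $r$-Hölder ball of radius proportional to $b_2$. The classical problem of known smoothness is thus included.

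CONDITION 3. We have $u_n=o(\log n)$. Moreover $\gamma=\gamma_n\in(0,1]$ satisfies $\gamma_n\log n/\log\log n\to\infty$, and $\mu=\lfloor\gamma_n\hat j_n/40\rfloor$.

Both $u_n$ and $\gamma_n$ may be constant.

### 3.4. *The main result.*

THEOREM 1. *Let $K$ satisfy Condition 1. There are positive constants $u_*,c,C$, depending only on $K$, $d$ and $\mathcal P$, such that the following holds under Condition 3 whenever $u_n\ge u_*$ for all large $n$.*

(a) *For all large $n$,*

$$\sup_{f\in\mathcal P}\ \sup_{x\in\mathbb R}\big|\Pr{}_f\{T_n\le\hat q_n(x)\}-e^{-e^{-x}}\big|\le n^{-c\gamma_n}.$$

(b) *For all large $n$ and all $f\in\mathcal P$, with probability at least $1-C/n$ we have $c\le\hat A_n/\sqrt{\log n}\le C$ and*

$$\hat A_n\|\hat s_n\|_I\le C2^{du_n}r_n(t(f)),\qquad\Big\|\frac{\hat f_n-f_{n_1}(\cdot,\hat j_n)}{\hat s_n}\Big\|_I\le C\sqrt{\gamma_n}\,\hat A_n.$$

(c) *If $u_n\to\infty$, however slowly, then for every $x\in\mathbb R$,*

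$$\sup_{f\in\mathcal P}\big|\Pr{}_f\{\hat A_n(T_n-\hat B_n)\le x\}-e^{-e^{-x}}\big|\to0.$$

The proof is in Section 4.4. It also shows that $\tilde f$ may be replaced by $\hat f_n$ in the denominator of $T_n$.

COROLLARY 1. *Under the assumptions of Theorem 1, let $e^{-e^{-x}}=1-\alpha$ and*

$$C_n(y)=\big[\hat f_n(y)-\hat q_n(x)\hat s_n(y),\ \hat f_n(y)+\hat q_n(x)\hat s_n(y)\big].$$

*This band is exact over $\mathcal P$, and its width is $O_P(2^{du_n}r_n(t))$. If $u_n$ and $\gamma_n$ are constant, the width is $O_P(r_n(t))$ and the error in (1.1) is polynomially small. If $u_n\to\infty$, one and the same band is exact over every class $\mathcal P$ with the given $r$. In all cases, uniformly in $\mathcal P$,*

$$\frac{T_n}{\hat q_n(x)}=1+O_P\Big(\frac1{\log n}\Big),\qquad\frac1{\hat q_n(x)}\Big\|\frac{f_{n_1}(\cdot,\hat j_n)-f}{\hat s_n}\Big\|_I=1+O_P(\sqrt{\gamma_n}). \tag{3.7}$$

REMARK 1. Exact coverage can always be manufactured by degrading a conservative procedure, and Bull (2012) objects to undersmoothing on this ground. The relations (3.7) address this objection. When $\gamma_n\to0$, our band has, to first order, the width of the narrowest band proportional to $\hat s_n$ around the *unperturbed* estimator that contains $f$.

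### 3.5. *The unperturbed estimator.*

For $\gamma=0$ the center is the ordinary linear estimator. The same calibration then gives an honest band, and it determines the loss up to a relative error of order $\log\log n/\log n$.

THEOREM 2. *Let $K$, $\mathcal P$ and $u_n$ be as in Theorem 1. Take $\gamma=0$ and $\mu=\lceil M\log\log n\rceil$, with $M$ large enough depending on $K$, $d$ and $\mathcal P$. There is a constant $C$ such that, for every $x\in\mathbb R$,*

$$\liminf_n\inf_{f\in\mathcal P}\Pr{}_f\{T_n\le\hat q_n(x)\}\ge1-e^{-x},\qquad\sup_{f\in\mathcal P}\Pr{}_f\Big\{|T_n-\hat q_n(x)|>\frac{C\log\log n}{\sqrt{\log n}}\Big\}\to0.$$

This falls short of the precision in (1.2) by a factor $\log\log n$. No method can remove that factor in general.

THEOREM 3. *Let $d=r=1$, let $K$ be the Haar kernel, and let $0<t<1/2$ and $0<\zeta<(2-4t)/(1+2t)$. Let $\mathcal J_n$ be the set of integers $j$ with*

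$$1\le2^j(n/\log n)^{-1/(2t+1)}\le(\log n)^\zeta.$$

*For any $n_1\le n$ with $n_1\simeq n$, put $T_n^0(j)=\sqrt{n_1/2^j}\,\|(f_{n_1}(\cdot,j)-f)/\sqrt f\|_I$. Then there are $c>0$ and a class $\mathcal P$ with $\rho=1$ such that*

$$\liminf_n\ \inf_{\hat\jmath,\hat B}\ \sup_{f\in\mathcal P,\ t(f)=t}\Pr{}_f\Big\{|T_n^0(\hat\jmath)-\hat B|>\frac{c\log\log n}{\sqrt{\log n}}\Big\}\ge\frac12.$$

*The infimum is over all statistics $\hat\jmath\in\mathcal J_n$ and $\hat B\in\mathbb R$ of the full sample.*

REMARK 2. Giné and Nickl (2010, Condition 4) divide a Lepski-type bandwidth by $(\log n)^2$. Theorem 3 shows that, for their estimator, the exponent 2 cannot be replaced by any $\zeta'\in(0,2)$, whatever centering is used.

Indeed, choose $t$ and $\zeta$ with $\zeta'<\zeta<(2-4t)/(1+2t)$. The densities in our proof belong to one of their classes. By their (4.36) and (4.41), the resulting level lies in $\mathcal J_n$ with probability tending to one. Estimating $f$ in the denominator changes $T_n^0$ by a polynomially small amount. Hence the left side of (1.2) is not even uniformly tight.

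## 4. Proofs.

Sections 4.1–4.3 treat a nonrandom resolution level and do not use self-similarity. The theorems are proved in Sections 4.4 and 4.5. The letters $c,C$ denote positive constants that may change from line to line and do not depend on $f$ or $n$. All statements are for $n$ large, uniformly in $f$.

### 4.1. *Reduction to a finite maximum.*

In Sections 4.1–4.3 we write $n,s,A,T$ for $n_1,\hat s_n,\hat A_n,T_n$. We regard $j$ and $\tilde f$ as nonrandom and assume, for a fixed $\theta>0$, that

$$f\in\mathcal D,\qquad n^\theta\le N\le n^{1-\theta},\qquad\|\tilde f-f\|_I\le n^{-\theta},\qquad\mu\le j/2. \tag{4.1}$$

Then $N\le p\le N^2$, $A^2\simeq j\simeq\log n$, and $s\simeq\sqrt{N/n}$ on $I$. Where stated, we also assume that for some $\varepsilon\le1$,

$$\|D_{j+l}\|_\infty\le\varepsilon2^{-l\eta}\sqrt{N\log n/n},\qquad l\ge0. \tag{4.2}$$

Put

$$k_a=K_j(y_a,\cdot),\qquad h_a=k_a+\sqrt\gamma\kappa_aw_a,\qquad Z_a=\frac{(P_n-P)h_a}{s_a},\qquad T^*=\max_a|Z_a+\beta_a|.$$

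Call $a$ and $a'$ *near* if $|y_a-y_{a'}|\le2^{-j}\log^2n$, and *far* otherwise. Each index is near at most $C2^{\mu d}(\log n)^{2d}$ indices.

We shall use the following consequence of Bernstein's inequality and a union bound. Let $1\le N'\le n/\log n$ and $\tau>0$. Suppose that every $h$ in a class $\mathcal H$ satisfies $\|h\|_\infty\le CN'\tau$ and $Ph^2\le CN'\tau^2$. Suppose also that $\mathcal H$ contains a $(\tau/n)$-net for $\|\cdot\|_\infty$ with at most $n^C$ elements. Then, for some $C'$,

$$\Pr\Big\{\sup_{h\in\mathcal H}|(P_n-P)h|>C'\tau\sqrt{N'\log n/n}\Big\}\le n^{-2}. \tag{4.3}$$

For the classes indexed by $y$ below, Condition 1 shows that a dyadic grid of polynomially small mesh provides such a net.

LEMMA 1. *Assume (4.1). Then $Pw_a=O(n^{-2})$ and $\operatorname{Var}Z_a=1+O(n^{-c})$. For $a\ne a'$, the correlation $R_{aa'}$ of $Z_a$ and $Z_{a'}$ satisfies $|R_{aa'}|\le(1+\gamma)^{-1}+n^{-c}$. If $a,a'$ are far, then $|R_{aa'}|\le C/N$.*

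PROOF. A change of variables and the Hölder continuity of $f$ give, for $l\ge0$,

$$PK_{j+l}(y_a,\cdot)^2=N2^{ld}\kappa(2^{j+l}y_a)^2\tilde f(y_a)(1+O(n^{-c})). \tag{4.4}$$

Also $|Pk_a|\le C$.

On each dyadic cube of side $2^{-j^2}$, the functions $\sqrt2\cos(2\pi a2^{j^2}x_1)$ are centered and orthonormal for the uniform law. On such a cube, $f$ and $k_a$ oscillate by less than any power of $1/n$; for $k_a$ we use the symmetry of $K$. Hence $Pw_a$, $P(k_aw_{a'})$ and, for $a\ne a'$, $P(w_aw_{a'})$ are all $O(n^{-2})$. Likewise $Pw_a^2=N\tilde f(y_a)(1+O(n^{-c}))$. Therefore

$$\operatorname{Cov}(h_a,h_{a'})=\operatorname{Cov}(k_a,k_{a'})+\gamma\kappa_a^2Pw_a^2\,1_{\{a=a'\}}+O(n^{-2}).$$

Since $ns_a^2=(1+\gamma)N\kappa_a^2\tilde f(y_a)$, the variance formula follows from (4.4). The first correlation bound then follows from the Cauchy–Schwarz inequality. For far indices, $|k_ak_{a'}|\le CN^2e^{-\nu\log^2n}$, so $\operatorname{Cov}(k_a,k_{a'})=O(1)$. □

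LEMMA 2. *Assume (4.1) and (4.2). With probability at least $1-Cn^{-2}$,*

$$T^*\le CA,\qquad|T-T^*|\le C2^{-c\mu}A,\qquad\|(\hat f_n-f_n(\cdot,j))/s\|_I\le C\sqrt\gamma A.$$

PROOF. The first and last bounds follow from (4.3), from $|\beta_a|\le CA$ and from $Pw_a=O(n^{-2})$. For $y\in I_a\cap I$ we have $s(y)/s_a=1+O(2^{-c\mu})$ and

$$\hat f_n(y)-f(y)-s_a(Z_a+\beta_a)=(P_n-P)(K_j(y,\cdot)-k_a)+\big(D_j(y)-D_j(y_a)\big)+O(n^{-2}).$$

It suffices to bound the two main terms on the right by $C2^{-c\mu}\sqrt{N\log n/n}$, uniformly in $a$ and $y$. For the first, apply (4.3) with $\tau=2^{-\nu\mu}$.

For the second, let $J=j+\lfloor\mu/2\rfloor$. For a convolution kernel the operators commute, so $D_j-K_JD_j=D_J-K_jD_J$. For a projection kernel $K_JK_jf=K_jf$, and so $D_j-K_JD_j=D_J$. The identity $K_JK_jf=K_jf$ holds everywhere because both sides are continuous on dyadic cubes of side $2^{-J}$. In either case, Condition 1 applied to $K_JD_j$ gives

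$$|D_j(y)-D_j(y_a)|\le C\|D_J\|_\infty+C2^{\nu(J-j-\mu)}\|D_j\|_\infty.$$

Now use (4.2). □

### 4.2. *A Poisson approximation with nonzero means.*

In this subsection $\beta_1,\dots,\beta_p$ are arbitrary real numbers with $|\beta_a|\le B\le A/10$. Put $V=[A/2,2A]$. Since $\Psi_v(\beta)$ increases with $|\beta|$ for $v>0$,

$$2p\bar\Phi(v)\le\Lambda(v)\le2p\bar\Phi(v-B),\qquad v\in V. \tag{4.5}$$

In particular $\Lambda(A/2)\ge\sqrt p$ and $\Lambda(2A)\le1/p$. The inequalities $x\le\varphi(x)/\bar\Phi(x)\le x+1$, valid for $x\ge0$, give

$$A/3\le v-B\le-(\log\Lambda)'(v)\le v+B+1\le3A,\qquad v\in V. \tag{4.6}$$

Define $q(x)$ by (3.6) with $\Lambda$ in place of $\hat\Lambda$. For $-\frac12\log p\le x\le x'\le\frac12\log p$, it follows that

$$\Lambda(q(x))=e^{-x},\qquad\frac{x'-x}{3A}\le q(x')-q(x)\le\frac{3(x'-x)}A. \tag{4.7}$$

For $G\subset\{1,\dots,p\}$, let $\Lambda_G(v)=\sum_{a\in G}\Psi_v(\beta_a)$ and

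$$\mathcal E(G)=\sup_{v\in V}\Big|\Pr\Big\{\max_{a\in G}|Z_a+\beta_a|\le v\Big\}-e^{-\Lambda_G(v)}\Big|.$$

PROPOSITION 1. *Assume (4.1).*

(i) *For $v\in V$, $\Pr\{T^*>v\}\le(1+n^{-c})\Lambda(v)+n^{-c}$.*

(ii) *If $|R_{aa'}|\le C/N$ for all distinct $a,a'\in G$, then $\mathcal E(G)\le n^{-c}$.*

(iii) *If $\gamma$ and $\mu$ are as in Condition 3, then $\mathcal E(\{1,\dots,p\})\le n^{-c\gamma}$.*

PROOF. We use the following case of Proposition 2.1 of Chernozhukov, Chetverikov and Kato (2017). Let $\xi_1,\dots,\xi_n$ be i.i.d. centered vectors in $\mathbb R^p$ whose coordinates are bounded by $b_n\ge1$ and have variances in $[1/2,2]$. Let $Y$ be centered Gaussian with the same covariance. Then $n^{-1/2}\sum_i\xi_i$ and $Y$ assign to any rectangle probabilities that differ by at most $C(b_n^2\log^7(pn)/n)^{1/6}$, with $C$ universal.

For $Z$ we may take $b_n=C\sqrt N$. So we may replace $Z$ by its Gaussian counterpart $Y$ at a cost of $n^{-c}$. Put

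$$\pi_a=\Pr\{|Y_a+\beta_a|>v\},\qquad v_a=\frac{v-|\beta_a|}{\sqrt{\operatorname{Var}Y_a}}\in[A/3,3A],\qquad e_a=e^{-v_a^2/2}.$$

Lemma 1 and the bounds on $\varphi/\bar\Phi$ give

$$\pi_a=\Psi_v(\beta_a)(1+O(n^{-c})),\qquad\pi_a\le e_a\le CA\pi_a,\qquad e_a\le N^{-1/9}.$$

A union bound proves (i).

For (ii) and (iii) we may assume $\Lambda_G(v)\le\log n$. Otherwise, increase $v$ until equality holds and use monotonicity. Then $\sum_{a\in G}e_a\le CA\log n$, and

$$\Big|\prod_{a\in G}(1-\pi_a)-e^{-\Lambda_G(v)}\Big|\le\sum_{a\in G}\pi_a^2+\Big|\sum_{a\in G}\pi_a-\Lambda_G(v)\Big|\le n^{-c}.$$

It remains to compare $Y$ with a vector of independent coordinates, as in Berman (1964). Standardize $Y$ and interpolate linearly between the identity matrix and $(R_{aa'})$. By the identity of Plackett (1954), the derivative of the normal density in the $(a,a')$ correlation is its mixed derivative in those two coordinates. Integrating over the rectangle gives four terms, each bounded by the bivariate density at a corner. Thus

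$$\Big|\Pr\Big\{\max_{a\in G}|Y_a+\beta_a|\le v\Big\}-\prod_{a\in G}(1-\pi_a)\Big|\le\sum_{a<a'\text{ in }G}\frac{|R_{aa'}|}{\sqrt{1-R_{aa'}^2}}\,(e_ae_{a'})^{1/(1+|R_{aa'}|)}.$$

The pairs with $|R_{aa'}|\le C/N$ contribute at most $CN^{-1}(\sum_{a\in G}e_a)^2\le n^{-c}$. This proves (ii) and disposes of the far pairs in (iii).

For a near pair, Lemma 1 gives $2/(1+|R_{aa'}|)\ge1+\gamma/4$ and $1-R_{aa'}^2\ge\gamma/4$. Its term is therefore at most $2\gamma^{-1/2}(e_a+e_{a'})N^{-\gamma/36}$. Since $2^{\mu d}\le N^{\gamma/40}$, the near pairs contribute at most $(\log n)^CN^{-\gamma/360}$. By Condition 3 this is at most $n^{-c\gamma}$. □

### 4.3. *Estimating the expected number of exceedances.*

We return to $\beta_a=D_j(y_a)/s_a$. The next result is the main step. The bias of $\hat\Lambda$ is controlled on a circle $|z|>1$, where (4.2) still gives convergence. Its variance is controlled on a circle $|z|<1$, where the noise at high levels is damped.

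PROPOSITION 2. *There are constants $\varepsilon_0,C_1>0$, depending only on $K,d,\mathcal D,\theta$, such that (4.1) and (4.2) with $\varepsilon\le\varepsilon_0$ imply $\max_a|\beta_a|\le B:=C_1\varepsilon A\le A/200$ and*

$$\Pr\Big\{\sup_{v\in V}\big|\hat\Lambda(v)/\Lambda(v)-1\big|>n^{-c}\Big\}\le n^{-c}.$$

PROOF. *Step* 1: *Analytic bounds.* Let

$$\beta_a(z)=Pg_{a,z}=s_a^{-1}\sum_{l=1}^Lz^l(D_{j+l-1}-D_{j+l})(y_a).$$

By (4.2), for a suitable $C_1$,

$$|\beta_a|\le B,\qquad\sup_{|z|\le2^{\eta/2}}|\beta_a(z)|\le B,\qquad|\beta_a-\beta_a(1)|\le B2^{-\eta L}.$$

Choose $\varepsilon_0\le1$ with $12C_1\varepsilon_0\le\eta\lambda/(4d)$. This also ensures $B\le A/200$.

For $v\in V$ and complex $w$ with $|w|\le A$, we have $|\varphi(v+w)|\le\varphi(v)e^{3A|w|}$. Hence

$$|\varphi(v+w)|\le3Ae^{3A|w|}\bar\Phi(v),\qquad|\bar\Phi(v+w)|\le4A^2e^{3A|w|}\bar\Phi(v), \tag{4.8}$$

where the second bound follows from the first by integration along a segment.

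*Step* 2: *The bias.* We have $EU_k(g_{a,z})=\beta_a(z)^k$. Since $\beta_a(0)=0$, we also have $[\beta_a(\cdot)^k]_L=0$ for $k>L$. It follows that

$$E\hat\Lambda(v)=\sum_a[H_a]_L,\qquad H_a(z)=\Psi_v(\beta_a(z)).$$

Apply Cauchy's estimate on $|z|=2^{\eta/2}$ to the coefficients of $H_a$ of order greater than $L$, and the mean value theorem to $\Psi_v$. With (4.8) this gives

$$|[H_a]_L-H_a(1)|+|H_a(1)-\Psi_v(\beta_a)|\le CA^22^{-\eta L/2}e^{3AB}\bar\Phi(v).$$

Here $2^{-\eta L/2}\le2N^{-\eta\lambda/(2d)}$. Since $A^2\le4\log N$, we also have $e^{3AB}\le N^{12C_1\varepsilon}\le N^{\eta\lambda/(4d)}$. Summing over $a$ and using (4.5), we obtain

$$\sup_{v\in V}|E\hat\Lambda(v)/\Lambda(v)-1|\le n^{-c}. \tag{4.9}$$

*Step* 3: *The variance of $M_k(z)$.* Let $|z|=2^{-d}$ and $W=(7\kappa^*)^2$. By (4.4) and Minkowski's inequality,

$$\big(P|g_{a,z}|^2/n\big)^{1/2}\le2\sqrt2\,\kappa^*\sum_{l\ge1}2^{-ld/2}\le\sqrt W.$$

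Let $\Gamma_{aa'}=P(g_{a,z}\overline{g_{a',z}})-\beta_a(z)\overline{\beta_{a'}(z)}$ and $\tau_{aa'}=|\Gamma_{aa'}|/(Wn)$. Then $\tau_{aa'}\le1$ for all pairs. For far pairs $\tau_{aa'}\le CA^2/n$, because $|g_{a,z}(x)|\le n^Ce^{-\nu2^j|x-y_a|}$.

Expand each factor of a product around its mean:

$$U_k(g)=\sum_{i=0}^k\binom ki(Pg)^{k-i}U_i(g-Pg).$$

Products of centered factors over different index sets are orthogonal. Therefore

$$\operatorname{Cov}\big(U_k(g_{a,z}),U_k(g_{a',z})\big)=\sum_{i=1}^k\binom ki^2\binom ni^{-1}\big(\beta_a(z)\overline{\beta_{a'}(z)}\big)^{k-i}\Gamma_{aa'}^i.$$

For $i\le k\le L$ we have $\binom ni^{-1}\le2(L/n)^i$. By the choice of $\lambda$ we have $\sqrt{LW}\le\sqrt j/200\le A/200$. So the modulus of this covariance is at most

$$2\tau_{aa'}\sum_{i=1}^k\binom ki^2B^{2(k-i)}(LW)^i\le2\tau_{aa'}\big(B+\sqrt{LW}\big)^{2k}\le2\tau_{aa'}(A/100)^{2k}.$$

The proportion of near pairs is at most $C(\log n)^{2d}/N$. Averaging over all pairs gives

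$$E|M_k(z)-EM_k(z)|^2\le C(A/100)^{2k}(\log n)^{2d}/N.$$

*Step* 4: *Conclusion.* Write the Taylor coefficients of $M_k-EM_k$ as Cauchy integrals over $|z|=2^{-d}$. Since $\sum_{i\le L}2^{di}\le2N^\lambda$, Step 3 yields

$$E\big|[M_k]_L-E[M_k]_L\big|\le C(A/100)^k(\log n)^dN^{\lambda-1/2}.$$

Cauchy's estimate on $|w|=A/50$, together with (4.8) and $A^2\le4\log N$, gives

$$|\bar\Phi^{(k)}(v)|/k!\le4A^2N^{6/25}(A/50)^{-k}\bar\Phi(v),\qquad v\in V.$$

Insert these two bounds in (3.5) and use (4.5) and $\lambda<10^{-6}$:

$$E\sup_{v\in V}\frac{|\hat\Lambda(v)-E\hat\Lambda(v)|}{\Lambda(v)}\le C(\log n)^{d+1}N^{6/25+\lambda-1/2}\sum_{k\ge0}2^{-k}\le N^{-1/4}.$$

Markov's inequality and (4.9) complete the proof. □

On the event of Proposition 2 we have $|\log(\hat\Lambda/\Lambda)|\le\xi_n:=2n^{-c}$ on $V$. By the definitions of $q$ and $\hat q_n$, with probability at least $1-n^{-c}$,

$$q(x-\xi_n)\le\hat q_n(x)\le q(x+\xi_n)\qquad\text{for all }x\in\mathbb R. \tag{4.10}$$

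These bounds are nonrandom, so it does not matter that $\hat q_n$ and $T$ are computed from the same observations.

### 4.4. *Proofs of Theorems 1 and 2.*

Now $n$ is again the full sample size. For $t=t(f)$, define the real number $j^*$ by $2^{j^*}=(n/\log n)^{1/(2t+d)}$. Then

$$r_n(t)=2^{-j^*t}=\sqrt{2^{j^*d}\log n/n}.$$

LEMMA 3. *If $u_*$ is large enough and $u_*\le u_n=o(\log n)$, then for every $f\in\mathcal P$, with probability at least $1-1/n$,*

$$\|\tilde f-f\|_\infty\le n^{-c}2^{-\ell t},\qquad j^*+u_n/2\le\hat j_n\le j^*+3u_n/2.$$

PROOF. Put $N'=2^{2\ell d}\le n^{2/3}$. For a dyadic cube $Q$ of side one, let $Q^+$ be its $\log^2n$-neighborhood. Then $\sum_QP(Q^+)\le C(\log n)^{2d}$. Call $Q$ light if $P(Q^+)\le n^{-3}$.

At most $n^4$ cubes are not light. On their union, (4.3) applied to $S_2$ gives

$$|\tilde f-K_{2\ell}f|\le C\sqrt{N'\log n/n_2}$$

with probability at least $1-n_2^{-2}$.

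The probability that $Q^+$ contains three observations for some light $Q$ is at most $\sum_{Q\text{ light}}n^3P(Q^+)^3\le n^{-2}$. Off this event, Condition 1 gives $|\tilde f|+|K_{2\ell}f|\le CN'/n_2$ on all light cubes. Altogether,

$$\|\tilde f-f\|_\infty\le C2^{\ell d}n^{-1/2}\log n+b_22^{-2\ell t}\le n^{-c}2^{-\ell t},$$

because $(r+d)/(2r+3d)<1/2$ and $t\ge\eta$.

Consequently $\|K_l\tilde f-\tilde f\|_\infty=\|D_l\|_\infty+o(2^{-lt})$, uniformly in $l\le\ell$. Let $l_0=\lceil\ell/\sqrt{u_n}\rceil$. Then $l_0\ge j_0$, and $\rho l_0\le\ell$ if $u_*\ge4\rho^2$. By Condition 2, the quantity $2^{lt}\|K_l\tilde f-\tilde f\|_\infty$ is at most $2b_2$ for every $l\in[l_0,\ell]$. If $t<r$, it is at least $b_1/2$ for some such $l$. If $t=r$, then $\hat t_n\le t$ by definition.

In both cases $|\hat t_n-t|\le C/l_0\le C\sqrt{u_n}/\log n$. By (3.1), $|\hat j_n-u_n-j^*|\le C\sqrt{u_n}$, and this is at most $u_n/2$ if $u_*$ is large. □

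PROOF OF THEOREM 1. Condition on $S_2$, on the event of Lemma 3. Then $N=n^{d/(2t+d)+o(1)}$, so (4.1) holds with a $\theta$ that depends only on $d$ and $\mathcal P$. For $j=\hat j_n$ and $l\ge0$,

$$\|D_{j+l}\|_\infty\le b_22^{-l\eta}r_n(t)\le b_22^{-l\eta}2^{-u_n/4}\sqrt{N\log n/n}.$$

Thus (4.2) holds with $\varepsilon=C2^{-u_n/4}$. Enlarge $u_*$ so that $\varepsilon\le\varepsilon_0$. All bounds of Sections 4.1–4.3 then hold uniformly over the values of $S_2$ considered.

Part (b) follows from Lemma 2 and the inequality $\sqrt{N\log n/n}\le2^{3du_n/4}r_n(t)$.

For (a), let $F=e^{-\Lambda}$. This function increases on $\mathbb R$. By (4.5), $F(A/2)\le n^{-c}$ and $F(2A)\ge1-n^{-c}$. By (4.6), $F'\le3A$ on $V$. Hence Proposition 1(iii) extends by monotonicity to all $v\in\mathbb R$, and

$$F(v+h)-F(v)\le3Ah+2n^{-c},\qquad h\ge0. \tag{4.11}$$

Condition 3 gives $2^{-c\mu}A^2\le n^{-c'\gamma_n}$. Lemma 2 and (4.11) therefore imply

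$$\sup_{v\in\mathbb R}\big|\Pr{}_f\{T_n\le v\mid S_2\}-F(v)\big|\le n^{-c\gamma_n}. \tag{4.12}$$

We have $F(q(x))=e^{-e^{-x}}$ unless $q(x)$ is an endpoint of $V$, and in that case the two sides differ by at most $n^{-c}$. The Gumbel distribution function is Lipschitz. So (4.10) and (4.12) give (a) after integration over $S_2$.

Replacing $\tilde f$ by $\hat f_n$ in the denominator changes $T_n$ by $O(n^{-c})$ on the event of Lemma 2. By (4.11), this leaves (4.12) intact.

For (c), we have $\varepsilon\to0$, so $B=o(A)$. By (4.5), $q(x)/A\to1$ uniformly for bounded $x$. Then (4.6) gives $A(q(x)-q(0))\to x$. By (4.10) and (4.7), $A(\hat B_n-q(0))\to0$ in probability. The claim follows from (4.11) and (4.12). □

PROOF OF COROLLARY 1. The band contains $f$ exactly when $T_n\le\hat q_n(x)$, and its width is at most $4\hat A_n\|\hat s_n\|_I$. So only (3.7) needs proof. By (4.7), (4.10) and (4.12), $T_n-\hat q_n(x)=O_P(1/\hat A_n)$. This is the first relation. The second follows from the first, Theorem 1(b) and the triangle inequality. □

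PROOF OF THEOREM 2. Condition on $S_2$ as before. For $M$ large, Lemma 2 gives $|T_n-T^*|\le1/\log n$ with probability tending to one. By (4.7) and (4.10), there is a sequence $\xi_n'\to0$ such that

$$\Pr\{T_n>\hat q_n(x)\}\le\Pr\{T^*>q(x-\xi_n')\}+o(1).$$

By Proposition 1(i), the right side is at most $e^{-x}+o(1)$. This proves the first claim.

Next, partition the indices according to the residues of the coordinates of $2^{j+\mu}y_a$ modulo $\lfloor2^\mu\log^2n\rfloor+1$. This gives $m\le(\log n)^C$ classes, and distinct indices in the same class are far. Put $x_n=\log(m\log n)$.

Since $\Lambda(q(-x_n))=m\log n$, some class $G$ has $\Lambda_G(q(-x_n))\ge\log n$. Proposition 1(ii) then gives $\Pr\{T^*\le q(-x_n)\}\to0$, while Proposition 1(i) gives $\Pr\{T^*>q(x_n)\}\to0$. Thus, with probability tending to one, both $T^*$ and $\hat q_n(x)$ lie in $[q(-x_n),q(x_n)]$. By (4.7), this interval has length at most $6x_n/A$. □

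### 4.5. *Proof of Theorem 3.*

We construct two indistinguishable priors. Under one of them most cells of the histogram contain a narrow oscillation, and under the other few do. The use of Markov's polynomial inequality parallels the lower bound of Nisan and Szegedy (1994) for the degree of polynomials that approximate the Boolean OR.

*Step* 1: *The densities.* Choose $\chi>0$ with $\zeta+2\chi<(2-4t)/(1+2t)$. Let $J$ be the least integer with $2^J\ge2^{j^*}(\log n)^{\zeta+2+2\chi}$, and put $\Delta=r_n(t)(\log n)^{\chi+\zeta/2-1}$. The choice of $\chi$ gives $\Delta2^{Jt}\to0$. We also have $n2^{-J}\Delta^2\le1$ and, for $j\in\mathcal J_n$,

$$2^{J-j}\ge(\log n)^{2+2\chi},\qquad(\log n)^{2\chi-1}\le n2^{-j}\Delta^2\le(\log n)^{2\chi+\zeta-1}=o(\log n). \tag{4.13}$$

Let $f_0$ be a compactly supported $t$-Hölder density that equals $1/4$ on $[-1,2]$ and $c_0(x-4)_+^t$ on $[3,5]$, for some $c_0>0$. For $\omega\in\{0,1\}^{2^J}$ put

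$$f_\omega(x)=f_0(x)+\frac\Delta4\sum_{i=0}^{2^J-1}\omega_i\sin(2\pi2^Jx)1_{[i2^{-J},(i+1)2^{-J})}(x).$$

These are densities with uniformly bounded $t$-Hölder norms, and they are at least $1/8$ on $[-1,2]$. Moreover $K_lf_\omega(4)-f_\omega(4)=c_02^{-lt}/(1+t)$ for every $l\ge0$. So they all belong to one class $\mathcal P$ with $\rho=1$, and $t(f_\omega)=t$.

*Step* 2: *The priors.* Put $k_0=\lceil\log n\rceil$, $\vartheta_0=(\log n)^{-2-\chi}$ and $\tau=\chi\log\log n$. For polynomials $g$ of degree at most $k_0$, Markov's inequality $\|g'\|_{[0,1]}\le2k_0^2\|g\|_{[0,1]}$ gives

$$|g(\vartheta_0)-g(0)|\le2k_0^2\vartheta_0\|g\|_{[0,1]}.$$

By the Hahn–Banach and Riesz theorems, the functional $g\mapsto g(\vartheta_0)-g(0)$ on these polynomials is represented by a signed measure $m_+-m_-$ on $[0,1]$ of total variation at most $2k_0^2\vartheta_0$. Taking $g=1$ shows that $m_+$ and $m_-$ have a common mass $m\le2e^{-\tau}$. The probability measures

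$$\pi_0=\frac{\delta_0+m_+}{1+m},\qquad\pi_1=\frac{\delta_{\vartheta_0}+m_-}{1+m}$$

therefore have the same moments up to order $k_0$.

Let $j_1=\min\mathcal J_n$, and call the dyadic subintervals of $[0,1)$ of length $2^{-j_1}$ blocks. For $e\in\{0,1\}$, define the prior $\Pi_e$ as follows. Independently for each block, draw $\vartheta$ from $\pi_e$. Given $\vartheta$, let the $\omega_i$ in that block be independent Bernoulli$(\vartheta)$ variables.

*Step* 3: *The two mixtures are indistinguishable.* Condition on the observations outside $[0,1)$, and on the interval of length $2^{-J}$ into which each other observation falls. The law of this information does not depend on $\omega$. With probability tending to one, every interval count $n_i$ is at most $n2^{-J}$, which is four times its mean. Assume this from now on.

The conditional likelihood ratio of $f_\omega$ to $f_0$ is $\prod_i(1+\omega_i\xi_i)$, where

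$$\xi_i=\prod_{X_l\in[i2^{-J},(i+1)2^{-J})}\big(1+\Delta\sin(2\pi2^JX_l)\big)-1.$$

Under $f_0$ the $\xi_i$ are conditionally independent and centered, with

$$E\xi_i^2=(1+\Delta^2/2)^{n_i}-1\le n2^{-J}\Delta^2.$$

By (4.13), the sum $S$ of $E\xi_i^2$ over a block is $o(\log n)$.

Both conditional mixtures are products over blocks. On one block, their densities differ by

$$\sum_{\mathcal I}\Big(\int\vartheta^{|\mathcal I|}\,d(\pi_1-\pi_0)\Big)\prod_{i\in\mathcal I}\xi_i,$$

where $\mathcal I$ runs over the sets of indices in the block. The terms are orthogonal, and those with $|\mathcal I|\le k_0$ vanish. The squared $L^2$ norm is thus at most

$$\sum_{k>k_0}S^k/k!\le\sum_{k>k_0}(3S/k_0)^k\le n^{-4}.$$

There are at most $n$ blocks. Hence the total variation distance between the two mixture laws of the sample tends to zero.

*Step* 4: *The losses are separated.* Fix $j\in\mathcal J_n$. Define $Z_a$, $p$, $A$ and $q$ as in Sections 4.1 and 4.2, for the density $f_0$, with $\tilde f=1/4$, $\gamma=\mu=0$ and all $\beta_a=0$. The $Z_a$ are standardized cell counts, so their joint law is the same under every $f_\omega$. The cells are disjoint, so all their correlations are $O(2^{-j})$.

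Let $G$ be the set of cells of length $2^{-j}$ that contain an oscillation, and let $d_j=(\Delta/2)\sqrt{n_1/2^j}$. Each oscillation takes both values $\pm\Delta/4$. Therefore

$$T_n^0(j)=(1+O(\Delta))\,W_j,\qquad W_j=\max_a\big(|Z_a|+d_j1_{\{a\in G\}}\big).$$

Under either mixture, $G$ is independent of $Z$. For $|x|\le\tau$, Proposition 1(ii) gives

$$\Pr\Big\{\max_{a\in G}|Z_a|\le q(x)\ \Big|\ G\Big\}=\exp(-e^{-x}|G|/p)+O(n^{-c}). \tag{4.14}$$

Under $\Pi_1$, by (4.13), a cell in $[0,1)$ lies outside $G$ with probability at most $m+\exp(-(\log n)^\chi)$. Hence $|G|\ge p/2$ with probability $1-O(e^{-\tau})$. By (4.14),

$$W_j\ge d_j+q(-\tau/4)\qquad\text{with probability }1-O(e^{-\tau}).$$

Under $\Pi_0$ we have $E|G|\le2e^{-\tau}p$. By (4.14), $\max_{a\in G}|Z_a|\le q(-3\tau/4)$ with probability $1-O(e^{-\tau/4})$. Also $\max_a|Z_a|\le q(\tau)$ with probability $1-O(e^{-\tau})$. By (4.7) and (4.13), $q(\tau)-q(-3\tau/4)\le6\tau/A\le d_j$. Therefore

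$$W_j\le d_j+q(-3\tau/4)\qquad\text{with probability }1-O(e^{-\tau/4}).$$

Since $|\mathcal J_n|=O(\log\log n)$, these bounds hold simultaneously for all $j\in\mathcal J_n$ with probability tending to one. The two thresholds are nonrandom and of order $\sqrt{\log n}$, and by (4.7) they differ by at least $\tau/(6A)$. The factor $1+O(\Delta)$ is negligible on this scale.

Given $\hat\jmath$ and $\hat B$, decide in favor of $\Pi_1$ when $\hat B$ exceeds the midpoint of the two thresholds for the level $\hat\jmath$. For $c$ small, and outside an event of probability $o(1)$, an error of this test implies

$$|T_n^0(\hat\jmath)-\hat B|>c\log\log n/\sqrt{\log n}.$$

By Step 3, the two error probabilities have sum at least $1-o(1)$. So under one of the mixtures, and hence under some $f_\omega$, this inequality holds with probability at least $1/2-o(1)$. □
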